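\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\AGL}{AGL}

\begin{document}

\title{Groups of odd order acting on designs with $\lambda=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kantor proved that, for each $k\ge3$, every group of odd order acts faithfully on some
$2$-$(v,k,1)$-design for all sufficiently large admissible $v$. We give a short proof.
The only result on designs that it quotes is Wilson's existence theorem, which is the case of the trivial group.
\end{abstract}

\maketitle

\section{Introduction}

In 1981 Babai \cite[Problem~2.7]{Ba} asked for a proof that, for each $k\ge3$, every finite group $G$ acts faithfully on some $2$-$(v,k,1)$-design. This is known if $|G|$ divides $k$ (Wilson; see \cite[p.~8]{Ba}) or $k-1$ \cite[Theorem~12.1]{LW}, and also if $k$ or $k-1$ is a prime power \cite{Ba,Ka1}. The purpose of this note is to give a short proof of the main theorem of \cite{Ka2}:

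\begin{theorem}[Kantor]
\label{main}
Let $k\ge3$ and let $G$ be a group of odd order. For every sufficiently large $v$ such that
\begin{equation}
\label{div}
k-1\mid v-1\quad\text{and}\quad k(k-1)\mid v(v-1),
\end{equation}
some $2$-$(v,k,1)$-design has a group of automorphisms isomorphic to $G$.
\end{theorem}

More is known for Steiner triple systems \cite{Ca,DK}. There are also weaker results in \cite{Ka2} for groups of even order, which are not considered here.

Kantor lets $G$ act on an affine space $\AG(d,p)$ with $p\equiv1\pmod{|G|}$. The stabilizer of a line may then act nontrivially on it, so he fills the lines with Wilson's cyclotomic designs, which have suitable multipliers. He passes from the resulting design to all large $v$ by a construction of Moore and Ray-Chaudhuri. That step requires the theorem of Dukes, Lamken and Ling on subdesigns \cite{DLL} and the theorem of Chowla, Erd\H os and Straus on transversal designs \cite{CES}.

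We take $p\equiv2\pmod{|G|}$ instead. Then the stabilizer of a line acts trivially on it, and \emph{the designs used as ingredients need no automorphisms at all}. Such a prime may violate the congruences associated with block size $k$. We therefore first construct a design with an auxiliary block size $\ell$ prime to $|G|$, and change the block size to $k$ at the very end; one lemma does both jobs. In between, the number of points is adjusted by deleting fixed points of $G$. We do not invoke cyclotomic designs, \cite{DLL} or \cite{CES}. We quote only Theorem~\ref{Wilson} below, which is the case $G=1$ of Theorem~\ref{main}, and Dirichlet's theorem on primes, which can be avoided (Remark~\ref{no Dirichlet}).

The action on an affine space, the copying of ingredients along orbits of lines, and the notion of a $1$-blocked group all come from \cite{Ka2}. If the group is ignored, Lemmas~\ref{inflate} and~\ref{truncate} are standard constructions (cf.~\cite{Wi1}). The way they are combined in Section~\ref{conclusion} follows Dukes and Ling \cite[Sec.~3]{DL}, whose aim was to preserve the dimension of a linear space rather than its symmetry.

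Section~\ref{replication} contains the lemma that changes block sizes, and Section~\ref{odd} uses it to obtain the auxiliary design. Points are deleted in Section~\ref{truncation}, and Theorem~\ref{main} is proved in Section~\ref{conclusion}.

\medskip
{\noindent\em Preliminaries}:
A \emph{linear space} is a finite set of points together with subsets of size at least $2$, called lines, such that any two points are on exactly one line. A $2$-$(v,k,1)$-design is a linear space with $v\ge k$ points whose lines (or blocks) all have size $k$. Each of its points is on $r=(v-1)/(k-1)$ blocks. Let $R(k)$ be the set of these \emph{replication numbers} $r$, for all designs with block size $k$. Since $v=1+(k-1)r\equiv1-r\pmod k$, condition \eqref{div} says that $r$ is an integer and $k\mid r(r-1)$. Thus Wilson's existence theorem reads as follows.

\begin{theorem}[Wilson \cite{Wi2}]
\label{Wilson}
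For each $k\ge3$ there is an integer $r_0(k)\ge2$ such that $R(k)$ contains every integer $r\ge r_0(k)$ with $k\mid r(r-1)$.
\end{theorem}

We say that $G$ is \emph{$1$-blocked} on a linear space if it acts faithfully by automorphisms, and each element that fixes a line fixes all points of that line. In that case the points of each line $L$ can be numbered $L_1,\dots,L_{|L|}$ so that
\begin{equation}
\label{number}
(L^g)_i=(L_i)^g\quad\text{for all lines $L$, all $i$ and all $g\in G$.}
\end{equation}
Namely, number one line $L$ in each orbit arbitrarily, and use \eqref{number} to number the others. There is no ambiguity: if $L^g=L^h$ then $gh^{-1}$ fixes $L$ pointwise, so $g$ and $h$ agree on $L$.

\section{Replication numbers}
\label{replication}

\begin{lemma}
\label{inflate}
Let $m\ge3$. Suppose that $G$ is $1$-blocked on a linear space $P$ with $r$ points, all of whose line sizes are in $R(m)$. Then $G$ is $1$-blocked, with a fixed point, on a $2$-$(1+(m-1)r,m,1)$-design.
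\end{lemma}

\begin{proof}
Let $Z$ be a set of size $m-1$. For each line size $s$ choose any design $E_s$ with block size $m$ and replication number $s$. The blocks through one of its points partition the other points. We may therefore take its point set to be $\{\infty\}\cup(\{1,\dots,s\}\times Z)$, the blocks through $\infty$ being the sets $\{\infty\}\cup(i\times Z)$.

Number the points on the lines of $P$ as in \eqref{number}. The new design has point set $\{\infty\}\cup(P\times Z)$ and two kinds of blocks:
\begin{itemize}
\item $\{\infty\}\cup(a\times Z)$, for each point $a$ of $P$;
\item $L(B):=\{(L_i,z)\mid(i,z)\in B\}$, for each line $L$ of $P$ and each block $B$ of $E_{|L|}$ not containing $\infty$.
\end{itemize}
A block $L(B)$ meets each set $a\times Z$ at most once. Hence two points of a block of the first kind lie in no other block. Any other pair of points has the form $(L_i,y),(L_j,z)$ for a unique line $L$, with $i\ne j$. The only block containing this pair is $L(B)$, where $B$ is the block of $E_{|L|}$ through $(i,y)$ and $(j,z)$. So we have a design.

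Let $G$ fix $\infty$ and act on the other points by $(a,z)^g=(a^g,z)$. This action is faithful. It permutes the blocks of the first kind, and $L(B)^g=L^g(B)$ by \eqref{number}. If $g$ fixes the block $\{\infty\}\cup(a\times Z)$ then it fixes $a$. If $g$ fixes $L(B)$ then it fixes $L$, the only line containing the projection of $L(B)$ to $P$, and hence fixes $L$ pointwise. In either case $g$ fixes every point of the block.
\end{proof}

\section{Odd order}
\label{odd}

This is the only place where the parity of $|G|$ is used.

\begin{proposition}
\label{auxiliary}
If $|G|$ is odd, $\ell\ge3$ and $(\ell,|G|)=1$, then $G$ is $1$-blocked, with a fixed point, on some $2$-$(w,\ell,1)$-design.
\end{proposition}

\begin{proof}
The Chinese Remainder Theorem and Dirichlet's theorem provide a prime $p\ge r_0(\ell)$ such that
\[
p\equiv1\pmod\ell\quad\text{and}\quad p\equiv2\pmod{|G|}.
\]
Put $d=|G|$ and let $G$ permute a basis of $\F_p^d$ regularly. Then $G$ acts faithfully on the linear space of points and lines of $\AG(d,p)$. An element that fixes a line induces an affine transformation of it, whose order divides both $|G|$ and $|\AGL(1,p)|=p(p-1)$. These numbers are coprime, since $p(p-1)\equiv2\pmod{|G|}$. Thus $G$ is $1$-blocked on $\AG(d,p)$.

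Every line has size $p$, and $p\in R(\ell)$ by Theorem~\ref{Wilson}. Apply Lemma~\ref{inflate} with $m=\ell$.
\end{proof}

\section{Truncation}
\label{truncation}

\begin{lemma}
\label{truncate}
Suppose that $G$ is $1$-blocked, with a fixed point, on a $2$-$(w,\ell,1)$-design $W$, where $\ell\ge3$. If $2\le x\le t$ and $(t,\ell!)=1$, then $G$ is $1$-blocked on a linear space with $(w-1)t+x$ points whose line sizes are in $\{\ell-1,\ell,t,x\}$.
\end{lemma}

\begin{proof}
Number the points on the blocks of $W$ as in \eqref{number}, and write $\Z_t=\Z/t\Z$. Start with the point set $W\times\Z_t$ and two kinds of lines:
\begin{itemize}
\item $a\times\Z_t$, for each point $a$ of $W$;
\item $L(b,c):=\{(L_i,b+ic)\mid1\le i\le\ell\}$, for each block $L$ of $W$ and all $b,c\in\Z_t$.
\end{itemize}
Two points with the same first coordinate are on just one line, of the first kind. Any other pair has the form $(L_i,y),(L_j,z)$ for a unique block $L$, with $0<|i-j|<\ell$. Since $i-j$ is a unit of $\Z_t$, the equations $b+ic=y$ and $b+jc=z$ have a unique solution $(b,c)$. So we have a linear space.

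Let $G$ act by $(a,z)^g=(a^g,z)$. This action is faithful and permutes the lines, since $L(b,c)^g=L^g(b,c)$ by \eqref{number}. An element fixing $a\times\Z_t$ fixes $a$; an element fixing $L(b,c)$ fixes its projection $L$, and hence every $L_i$. Thus $G$ is $1$-blocked.

Now let $\infty$ be a fixed point of $G$ in $W$, and delete any $t-x$ points of $\infty\times\Z_t$ from the space and from its lines. The line $\infty\times\Z_t$ shrinks to size $x$, each $L(b,c)$ loses at most one point, and the other lines are unchanged. Every line retains at least two points, so the result is a linear space. Only fixed points were deleted, so $G$ acts faithfully on it. Finally, an element fixing a shortened line fixes the unique original line containing it, and hence fixes all of its points.
\end{proof}

\section{Theorem~\ref{main}}
\label{conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $r_0=r_0(k)$. Choose $\ell>r_0$ with $\ell\equiv1\pmod{k|G|}$; in particular, $\ell>k$. Let $W$ be a $2$-$(w,\ell,1)$-design as in Proposition~\ref{auxiliary}. Then $k\mid w-1$, because $\ell-1\mid w-1$. Put $N=r_0+(w-1)\,\ell!$. None of these choices depends on $v$.

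Let $v$ satisfy \eqref{div}, so that $v=1+(k-1)r$ with $k\mid r(r-1)$, and assume that $r\ge wN$. Let $t$ be the largest integer such that
\[
t\equiv1\pmod{\ell!}\quad\text{and}\quad x:=r-(w-1)t\ge r_0.
\]
Maximality gives $x<N$, so $(w-1)t=r-x>(w-1)N$. Hence $r_0\le x<N<t$.

By Lemma~\ref{truncate}, $G$ is $1$-blocked on a linear space with $(w-1)t+x=r$ points whose line sizes are in $\{\ell-1,\ell,t,x\}$. These four numbers are at least $r_0$, and modulo $k$ they are congruent to $0,1,1,r$, respectively. By Theorem~\ref{Wilson} they all lie in $R(k)$. Now Lemma~\ref{inflate}, with $m=k$, gives a $2$-$(v,k,1)$-design on which $G$ acts faithfully.
\end{proof}

\begin{remark}
\label{no Dirichlet}
The proof of Proposition~\ref{auxiliary} works equally well when $p$ is a prime power, and for a suitable $\ell$ a power of $2$ will do. Let $n$ be the odd part of $k|G|$, choose $e\ge\max(k,r_0)$ with $e\equiv1\pmod{\varphi(n)}$, and put $q_j=2^{e^j}$ for $j\ge1$. Each $q_j$ is congruent to $2$ modulo $n$ and is divisible by the $2$-part of $k$. Hence the numbers $q_j-1$ all represent the same unit modulo $k|G|$. It follows that $\ell:=(q_2-1)/(q_1-1)$ satisfies $\ell\equiv1\pmod{k|G|}$, and clearly $\ell>r_0$. Since $\ell\mid q_j-1$ for $j\ge2$, any sufficiently large $q_j$ can replace $p$. This removes the use of Dirichlet's theorem.
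\end{remark}

\begin{remark}
The designs constructed above admit $G$ as a $1$-blocked group. As Kantor points out \cite[Sec.~7]{Ka2}, this is impossible when $|G|$ is even: an involution fixes the block through two points that it interchanges.
\end{remark}

\end{document}
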